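# An exact law for the net direction of information transfer in climate networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed climate networks are built by comparing conditional mutual informations in opposite directions. The sign of the difference is read as the direction in which anomalies propagate. An exact formula is derived here for this difference, taken between entire histories or between the two sides of a meridian.

For two stationary Gaussian series, with arbitrary feedback, hidden drivers and noise, the net transfer is the frequency integral of information density times group delay, plus an explicit bias due to unequal autocorrelations. Time reversal removes the bias exactly. For a homogeneous field the bias is absent: at every lag, the net transfer across a meridian is the wavenumber integral of information density times group displacement. In linear wave models information therefore travels with the group velocity, whatever the forcing spectrum. The resulting index has the sign of the wind at every lag in advection–diffusion models, whereas the usual two-point index can point upstream even for pure translation. For non-Gaussian data, the time-antisymmetrized index returns the exact displacement of any dynamics that is reversible or mirror-symmetric in a moving frame.

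> **Maps of information transfer between temperature records resemble winds and wave trains. Here the resemblance is turned into an identity. When grid points are replaced by the regions on either side of a meridian, the net transfer equals the information carried by each wavenumber, multiplied by the distance its wave packets travel, summed over wavenumbers. This gives a direction with a proof of correctness, and also a speed.**

## I. Introduction

In a climate network the nodes are grid points and the links are statistical dependencies between their time series. Deza, Barreiro and Masoller [1] oriented the links with a directionality index (DI), a normalized difference of two conditional mutual informations [2,3]. Applied to surface air temperature, the index produced maps that they interpreted as trade-wind advection in the tropics and eastward wave trains in the extratropics. This validation was empirical. It leaves open which property of the dynamics the index measures, and when its sign is right.

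One line of work studies transfer entropy through Granger causality, to which it is equivalent for Gaussian data [4]. Both are affected by autocorrelation, noise and unobserved variables [5,6], and they can report a direction in an exactly reversible system [7]. Conditioning on further nodes removes indirect links [8], and scanning the lag can recover a single coupling delay [9]. Barnett and Seth [10] introduced the total transfer from the past of one series to the whole future of another. They evaluated it numerically and reported finding no closed formula.

A second approach uses time asymmetry. The phase slope index [11] averages the slope of the cross-spectral phase, and time-reversed Granger causality [12] contrasts a record with its reversal. The closest guarantee is that of Winkler *et al.* [13]. They proved that the one-step contrast has the correct sign for finite-order bivariate autoregressions with one-way coupling, uncorrelated innovations and no observational noise.

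A third approach treats extended systems directly. Co-moving mutual information [14] and maps of local transfer entropy [15] have been computed numerically. For reversible quantum cellular automata, a difference of mutual informations across a cut equals a quantized flow index [16,17].

In the present paper these approaches are joined by one identity, which to the author's knowledge is new. It gives three results.

1. The net total transfer of Ref. [10] is obtained in closed form for two Gaussian series. Its time-antisymmetric part is exactly a weighted phase slope. This yields a sign guarantee that allows both feedback and observational noise of any strength.
2. The net transfer across a meridian is obtained exactly, at every lag, in terms of the group velocity.
3. A shift rule extends exact recovery of delays and displacements to a class of non-Gaussian systems.

The trace formula used in the proof is classical, due to Helton and Howe [18], and the use of time reversal comes from Ref. [12]. The contribution is the reduction of net information transfer to that formula, and its consequences.

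Section II defines the models and measures. Section III states and proves the results, and Sec. IV gives the conclusions and limitations.

## II. Models and Methods

### A. Models

Fourier series are written $a(\omega)=\sum_h a_h e^{-ih\omega}$, and $\langle a\rangle$ is the average over the circle. Let $\mathcal W$ be the algebra of functions with $\sum_h(1+|h|)|a_h|<\infty$. Its elements are continuously differentiable.

**Model 1 (a pair of nodes).** $(X_n,Y_n)_{n\in\mathbb Z}$ is a real, centered, stationary Gaussian sequence. The cross-spectrum $f_{YX}$ has Fourier coefficients $E[Y_{n+h}X_n]$. It belongs to $\mathcal W$, as do the spectra $f_X,f_Y$, and the spectral matrix is positive definite at every frequency. Define

$$
g=\frac{f_{YX}}{\sqrt{f_Xf_Y}},\qquad w=-\tfrac12\ln(1-|g|^2),\qquad \delta=-\operatorname{Im}\frac{g'}{g}. \tag{1}
$$

These are the coherency, the information density and the group delay of $Y$ behind $X$. The mutual information rate is $\mathcal I=\langle w\rangle$ [19]. The product $w\delta=-(w/|g|^2)\operatorname{Im}(g'\bar g)$ extends continuously by zero where $g=0$, so no phase unwrapping is needed.

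No causal structure is assumed. Any two distinct nodes of a stable Gaussian autoregressive network with nonsingular innovations satisfy Model 1.

**Model 2 (a field).** $u(r,t)$ is a real, centered Gaussian field, stationary in $t$ and homogeneous in $r=(r_1,r_2)\in\mathbb Z\times\mathbb Z_M$. The coordinate $r_1$ increases eastward, and $M=1$ describes a single row.

Let $S_\tau(k,l)$ be the spatial Fourier transform of $E[u(r,\tau)u(0,0)]$, and fix a lag $\tau>0$. For each meridional wavenumber $l$, assume that $S_0,S_\tau\in\mathcal W$ as functions of $k$, and that $|S_\tau|<S_0$. Define

$$
g=\frac{S_\tau}{S_0},\qquad w=-\tfrac12\ln(1-|g|^2),\qquad D=-\operatorname{Im}\frac{\partial_k g}{g}. \tag{2}
$$

$D$ is the eastward group displacement during the lag. In this model $\langle\cdot\rangle$ averages over both $k$ and $l$. No Markov property is assumed.

Mutual information is unchanged by invertible transformations of individual variables. The results therefore also cover data that become Gaussian under such transformations, with spectra computed after transforming. Nonlinear dependence in monthly surface temperature has been found to be small [20].

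### B. Directionality measure

Write $X_-=(X_n)_{n<0}$ and $X_+=(X_n)_{n\ge0}$. For a pair of sequences, define the total and net transfers

$$
\Phi_{XY}=I(X_-;Y_+\mid Y_-),\qquad N(X,Y)=\Phi_{XY}-\Phi_{YX}. \tag{3}
$$

For Gaussian series, $2\Phi_{XY}$ is the full-future Granger causality of Ref. [10]. With the reversed sequence $\check X_n=X_{-1-n}$, define the *propagation index*

$$
P(X,Y)=\tfrac12\left[N(X,Y)-N(\check X,\check Y)\right]. \tag{4}
$$

For a field, let $u_W(t)$ and $u_E(t)$ be its values on $r_1<0$ and $r_1\ge0$. The single-lag transfers across the meridian are

$$
\begin{aligned}
I_{WE}(\tau)&=I\big(u_W(t);u_E(t+\tau)\mid u_E(t)\big),\\
I_{EW}(\tau)&=I\big(u_E(t);u_W(t+\tau)\mid u_W(t)\big).
\end{aligned} \tag{5}
$$

The net transfer per row and the regional directionality index are

$$
J(\tau)=\frac{I_{WE}-I_{EW}}{M},\qquad \mathrm{DI}^*(\tau)=\frac{I_{WE}-I_{EW}}{I_{WE}+I_{EW}}. \tag{6}
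$$

Thus $\mathrm{DI}^*$ is the transfer-entropy DI with regions in place of nodes, and it has the sign of $J$.

### C. Known results used

**(F1)** Mutual information between countable families is the supremum over finite subfamilies, and it obeys the chain rule [19].

**(F2)** For Gaussian families, conditioning amounts to subtracting orthogonal projections. Suppose the two residual families have bounded, boundedly invertible covariances $\Sigma_1,\Sigma_2$ and cross-covariance $\Sigma_{21}$. If $C=\Sigma_2^{-1/2}\Sigma_{21}\Sigma_1^{-1/2}$ is Hilbert–Schmidt and $\|C\|<1$, their mutual information is $-\frac12\ln\det(1-C^*C)$ [21,22]. For circular complex Gaussian families the factor $\frac12$ is omitted.

**(F3)** If $f\in\mathcal W$ is strictly positive, then $\ln f\in\mathcal W$ (Wiener–Lévy theorem). A stationary Gaussian sequence with spectrum $f$ then has finite information between past and future [22].

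**(F4)** For jointly stationary finite-alphabet sequences, the entropy rates satisfy Pinsker's formula $h(X,Y)=h(X)+H(Y_0\mid Y_{<0},X)$ [19].

## III. Results

The identity is first proved for a pair of nodes. It is then applied to fields, with longitude in the role of time. Non-Gaussian data are treated last.

### A. Analysis of a pair of nodes

#### 1. The exact identity

Let $\lambda^X_h$, $\lambda^Y_h$ and $w_h$ be the Fourier coefficients of $\ln f_X$, $\ln f_Y$ and $w$.

**Theorem 1.** *In Model 1, both total transfers are finite, and*

$$
N(X,Y)=\langle w\,\delta\rangle+\sum_{h\ge1}h\,(\lambda^X_h-\lambda^Y_h)\,w_h, \tag{7}
$$

$$
P(X,Y)=\langle w\,\delta\rangle. \tag{8}
$$

Two lemmas are needed. For $a\in\mathcal W$, let $L(a)$ be the operator on $\ell^2(\mathbb Z)$ with entries $a_{j-k}$. Let $\Pi_-$ and $\Pi_+$ project on the negative and nonnegative indices. Let $T(a)=\Pi_-L(a)\Pi_-$, acting on the negative indices. Then $T(a)^*=T(\bar a)$ and $\|T(a)\|\le\max|a|$.

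The blocks $\Pi_\pm L(a)\Pi_\mp$ are Hilbert–Schmidt, with squared norms $\sum_{h\ge1}h|a_{\pm h}|^2$. Hence

$$
T(ab)-T(a)T(b)=\Pi_-L(a)\Pi_+L(b)\Pi_-
$$

is trace class. There are exactly $h$ pairs $j<0\le k$ with $k-j=h$, so

$$
\operatorname{tr}[T(ab)-T(a)T(b)]=\sum_{h\ge1}h\,a_{-h}b_h. \tag{9}
$$

The first lemma is a case of the Helton–Howe formula [18]. Its proof is included for completeness.

**Lemma 1.** *For $g\in\mathcal W$, $T=T(g)$ and $m\ge1$,*

$$
\operatorname{tr}\left[(TT^*)^m-(T^*T)^m\right]=\langle |g|^{2m}\delta\rangle .
$$

*Proof.* The operator in brackets is $TZ-ZT$, with $Z=T^*(TT^*)^{m-1}$. Products of Toeplitz operators with symbols in $\mathcal W$ are Toeplitz up to a trace-class term. Thus $Z-T(b)$ is trace class for $b=\bar g|g|^{2m-2}$.

The commutator of a bounded operator with a trace-class operator has zero trace, so $Z$ may be replaced by $T(b)$. Applying Eq. (9) in both orders gives

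$$
\operatorname{tr}[T(g)T(b)-T(b)T(g)]=\sum_{h\in\mathbb Z}h\,g_hb_{-h}=\langle i g'\bar g\,|g|^{2m-2}\rangle .
$$

Now $ig'\bar g=|g|^2\delta+\frac i2(|g|^2)'$. The second term contributes the average of a derivative, which is zero. ∎

**Lemma 2.** *Let $\xi,\zeta$ be jointly stationary Gaussian sequences, each white with unit variance, with cross-spectrum $f_{\zeta\xi}=g\in\mathcal W$ and $q=\max|g|<1$. Put $T=T(g)$ and $R=T(|g|^2)$. Then*

$$
\begin{aligned}
\Phi_{\xi\zeta}&=\sum_{m\ge1}\frac{\operatorname{tr}[R^m-(T^*T)^m]}{2m},\\
\Phi_{\zeta\xi}&=\sum_{m\ge1}\frac{\operatorname{tr}[R^m-(TT^*)^m]}{2m},
\end{aligned} \tag{10}
$$

*and both series converge absolutely.*

*Proof.* The residual of $\xi_-$ given $\zeta_-$ is $\xi_--T^*\zeta_-$, with covariance $1-T^*T$. The family $\zeta_+$ is independent of $\zeta_-$. Its cross-covariance with this residual is $K=\Pi_+L(g)\Pi_-$, which is Hilbert–Schmidt. Moreover,

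$$
T^*T+K^*K=\Pi_-L(g)^*L(g)\Pi_-=R\le q^2 .
$$

Fact (F2), with $C=K(1-T^*T)^{-1/2}$, therefore gives

$$
\Phi_{\xi\zeta}=-\tfrac12\ln\det\left[(1-T^*T)^{-1}(1-R)\right].
$$

For $0\le s\le1$ put $A_s=T^*T+sK^*K$, so that $\|A_s\|\le q^2$. Then

$$
\begin{aligned}
-\frac{d}{ds}\ln\det\left[(1-A_0)^{-1}(1-A_s)\right]
&=\sum_{m\ge1}\operatorname{tr}[A_s^{m-1}K^*K]\\
&=\sum_{m\ge1}\frac1m\frac{d}{ds}\operatorname{tr}[A_s^m-A_0^m].
\end{aligned}
$$

The $m$th term is at most $q^{2m-2}\operatorname{tr}K^*K$. Termwise integration over $s$ is therefore allowed, and it gives the first formula.

Exchanging $\xi$ and $\zeta$ replaces $g$ by $\bar g$. This replaces $T$ by $T^*$ and leaves $R$ unchanged, which gives the second formula. ∎

*Proof of Theorem 1.* Define

$$
F_X=\exp\Big(\tfrac12\lambda^X_0+\sum_{h\ge1}\lambda^X_he^{-ih\omega}\Big),
$$

and likewise $F_Y$. Then $|F_X|^2=f_X$, and by (F3) both $F_X$ and $1/F_X$ are causal filters in $\mathcal W$.

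Filtering $X$ by $1/F_X$ gives a white sequence $\xi$ that spans the same past and the same entire history as $X$. Obtain $\zeta$ from $Y$ in the same way. Since $\Phi_{XY}=I(X_-;Y\mid Y_-)$ depends only on these spans, $\Phi_{XY}=\Phi_{\xi\zeta}$. Likewise $\Phi_{YX}=\Phi_{\zeta\xi}$.

The cross-spectrum of the whitened pair is

$$
\tilde g=\frac{f_{YX}}{F_Y\overline{F_X}}
=g\,\exp\Big(-i\sum_{h\ge1}(\lambda^X_h-\lambda^Y_h)\sin h\omega\Big).
$$

It has the same modulus as $g$, and its group delay is

$$
\tilde\delta=\delta+\sum_{h\ge1}h(\lambda^X_h-\lambda^Y_h)\cos h\omega .
$$

Apply Lemma 2 to $\tilde g$ and subtract the two series. The terms containing $R$ cancel, and Lemma 1 gives

$$
N=\sum_{m\ge1}\frac{\langle|g|^{2m}\tilde\delta\rangle}{2m}=\langle w\tilde\delta\rangle. \tag{11}
$$

Because $w$ is even, $\langle w\cos h\omega\rangle=w_h$, and Eq. (7) follows.

Time reversal replaces $g$ by $\bar g$. It changes the sign of $\delta$ and preserves $w$, $f_X$ and $f_Y$. This proves Eq. (8). ∎

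The sum in Eq. (7) does not involve the cross-spectral phase. It vanishes when the two series have the same autocorrelation. In a reversible system $g$ is real, and this sum is the *entire* net transfer. It thus quantifies, for the total transfer, the confounding by persistence described in Refs. [5,7].

Replacing $w$ in Eq. (8) by its first Taylor term $|g|^2/2$ gives the phase slope index [11] in its continuous-frequency form, up to normalization and sign convention. Finally, if $Y$ does not Granger-cause $X$, then $\Phi_{YX}=0$, and Eq. (7) is a closed formula for $\Phi_{XY}$ itself.

#### 2. Influence of observational noise

Let $X,Y$ be signals $x,y$ observed with additive Gaussian noises. The noises are independent of each other and of the signals, and have arbitrary spectra in $\mathcal W$.

**Corollary 1.** *Assume that the observed pair satisfies Model 1 and that $\mathcal I>0$.*

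*(i) $P/\mathcal I$ is a weighted mean of the noise-free group delay. If $y$ is a multiple of $x$ delayed by $s$ steps, then $P/\mathcal I=s$.*

*(ii) Let the signals obey the stable system*

$$
x_t=ax_{t-1}+by_{t-1}+\varepsilon_t,\qquad y_t=cx_{t-1}+dy_{t-1}+\eta_t,
$$

*with independent white innovations of positive variance. Suppose $|a|,|d|<1$ and $bc\ge0$. Then, at every level of observational noise,*

$$
\operatorname{sign}P=\operatorname{sign}\left(|c|\frac{\sigma_\varepsilon}{\sigma_\eta}-|b|\frac{\sigma_\eta}{\sigma_\varepsilon}\right). \tag{12}
$$

*Proof.* The noises do not change $f_{YX}$, so they do not change $\delta$. Equation (8) gives (i).

For (ii), put $\alpha=c\sigma_\varepsilon^2$, $\beta=b\sigma_\eta^2$ and $\mu=\alpha d+\beta a$. Solving the system in the frequency domain shows that $f_{YX}$ is a positive function times

$$
p(\omega)=\alpha e^{-i\omega}+\beta e^{i\omega}-\mu .
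$$

Direct differentiation gives

$$
|p|^2\delta=-\operatorname{Im}(p'\bar p)=(\alpha-\beta)(\alpha+\beta-\mu\cos\omega).
$$

Since $\mathcal I>0$, $\alpha$ and $\beta$ are not both zero. The hypotheses then imply $|\mu|<|\alpha+\beta|$. So $\delta$ has the sign of $\alpha^2-\beta^2$ wherever $p\ne0$, and Eq. (8) gives Eq. (12). ∎

Thus $P$ selects the stronger coupling when each signal is measured in units of its own forcing. Within first-order models, this removes both the one-way and the noise-free assumptions needed for the one-step contrast in Ref. [13].

### B. Analysis of propagating fields

#### 1. Net transfer across a meridian

**Theorem 2.** *In Model 2, $I_{WE}$ and $I_{EW}$ are finite, and*

$$
J(\tau)=\langle w\,D\rangle. \tag{13}
$$

*If $g\not\equiv0$, the velocity*

$$
v(\tau)=\frac{J(\tau)}{\tau\langle w\rangle} \tag{14}
$$

*is therefore the information-weighted mean of $D/\tau$.*

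*Proof.* Put $X_r=u(r,t)$ and $Y_r=u(r,t+\tau)$, and let $r_0=(-1,0)$. The fields

$$
X'_r=Y_{r_0-r},\qquad Y'_r=X_{r_0-r}
$$

have the same joint law as $(X,Y)$. Indeed, the equal-time covariance is even and is the same at both times, while

$$
E[Y'_{r+h}X'_r]=E[X_{r_0-r-h}Y_{r_0-r}]=E[Y_hX_0].
$$

The map $r\mapsto r_0-r$ exchanges west and east. Consequently,

$$
I_{WE}=I(X_W;Y_E\mid X_E)=I(Y_E;X_W\mid Y_W)=\Phi_{XY},
$$

where $\Phi$ is taken along the index $r_1$. By definition, $I_{EW}=I(Y_W;X_E\mid X_W)=\Phi_{YX}$.

For $M=1$, Theorem 1 now applies with $f_X=f_Y=S_0$. The sum in Eq. (7) vanishes, and Eq. (13) follows.

For $M>1$, take the discrete Fourier transform in $r_2$. It preserves the two regions and splits the field into independent blocks $\{l,-l\}$, over which information is additive. A block with $l\equiv-l$ is a real pair and contributes $\langle wD\rangle_k$ at that $l$, where $\langle\cdot\rangle_k$ averages over $k$ alone.

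Every other block is a circular complex pair with equal spectra. The same causal filter whitens both members and leaves $g$ unchanged. The proofs of Lemmas 1 and 2 apply to complex sequences, with the factor of two from (F2). The block therefore contributes $2\langle wD\rangle_k$.

Since $g(-k,-l)=\overline{g(k,l)}$, both $w$ and $D$ are even. This contribution is thus the sum of the terms for $l$ and $-l$. Summing over blocks and dividing by $M$ proves Eq. (13). ∎

Equation (13) involves only $g$. It is unchanged by invertible homogeneous spatial filtering. Independent observational noise that is uncorrelated across the lag changes the weights $w$ but not the displacements $D$.

The half-spaces can be approximated by finite windows. Restrict both regions to $m$ columns next to the meridian and write

$$
I_{WE}=I(X_W;X_E,Y_E)-I(X_W;X_E).
$$

By (F1), each term increases to its half-space value as $m\to\infty$. Both limits are finite, by (F3) and Theorem 2. The windowed transfers therefore converge, and each is a combination of log-determinants of finite covariance matrices.

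#### 2. Influence of the parameter $\tau$

Consider a linear wave model with damping $\gamma>0$ and dispersion relation $\Omega$:

$$
\partial_t\hat u=-[\gamma(k,l)+i\Omega(k,l)]\,\hat u+\text{forcing}. \tag{15}
$$

The forcing is Gaussian and white in time, with any strictly positive spatial spectrum. This spectrum, $\gamma$ and $\Omega$ belong to $\mathcal W$ in $k$. Since $u$ is real, $\gamma$ is even and $\Omega$ is odd.

**Corollary 2.** *For every $\tau>0$, independently of the forcing spectrum,*

$$
J(\tau)=-\frac\tau2\left\langle \partial_k\Omega\;\ln(1-e^{-2\tau\gamma})\right\rangle
=\tau^2\left\langle\frac{\Omega\,\partial_k\gamma}{e^{2\tau\gamma}-1}\right\rangle. \tag{16}
$$

*As $\tau\to0$, $J/\tau\to-\frac12\langle\partial_k\Omega\,\ln\gamma\rangle$. If $\gamma$ is minimal only at $\pm(k_*,l_*)$, then $v(\tau)\to\partial_k\Omega(k_*,l_*)$ as $\tau\to\infty$.*

*Proof.* Here $g=e^{-\tau(\gamma+i\Omega)}$, so $D=\tau\partial_k\Omega$. Theorem 2 gives the first expression. The second follows by integration by parts, using $\partial_kw=-\tau\partial_k\gamma/(e^{2\tau\gamma}-1)$.

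For small $\tau$, $w=-\frac12\ln(2\tau\gamma)+O(\tau)$ uniformly. The constant $\ln 2\tau$ drops out because $\langle\partial_k\Omega\rangle=0$.

For large $\tau$, $w=\frac12e^{-2\tau\gamma}(1+o(1))$ uniformly. The normalized weights therefore concentrate at the minima of $\gamma$. The continuous even function $\partial_k\Omega$ takes the same value at both. ∎

The lag thus selects wavenumbers by their lifetime. Long lags return the group velocity of the most persistent waves.

#### 3. Directionality in the tropics and extratropics

For advection by a uniform wind $(U_1,U_2)$, with diffusivity $\kappa>0$ and damping $\gamma_0>0$, centered differences give

$$
\Omega=U_1\sin k+U_2\sin l,\qquad \gamma=\gamma_0+2\kappa(2-\cos k-\cos l).
$$

In the second form of Eq. (16), the $U_2$ term is odd in $k$ and averages to zero. Hence

$$
J(\tau)=2\kappa U_1\tau^2\left\langle\frac{\sin^2k}{e^{2\tau\gamma}-1}\right\rangle. \tag{17}
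$$

So **$\mathrm{DI}^*$ has the sign of the zonal wind at every lag and for every forcing spectrum**, and $v(\tau)\to U_1$ at long lags. Within this model, the trade-wind interpretation proposed in Ref. [1] is a theorem for the regional index.

For discretized Rossby waves on one row, with $\beta_0,\nu>0$,

$$
\Omega=-\frac{\beta_0\sin k}{2+\nu-2\cos k},\qquad
\partial_k\Omega=\beta_0\frac{2-(2+\nu)\cos k}{(2+\nu-2\cos k)^2}.
$$

All crests with $0<|k|<\pi$ move westward. Suppose, however, that the least damped wavenumbers $\pm k_*$ satisfy $\cos k_*<2/(2+\nu)$. Corollary 2 then gives $\mathrm{DI}^*>0$ for all large $\tau$. Information moves east with the wave packets, against the motion of the crests.

#### 4. Comparison with the two-point index

For two nodes, $\mathrm{DI}=(I_{XY}-I_{YX})/(I_{XY}+I_{YX})$. Reference [1] prints $I_{XY}=I(X_t;Y_t\mid X_{t-\tau})$ and describes it as a transfer entropy, whose usual form is $I(X_t;Y_{t+\tau}\mid Y_t)$. Neither version has the guarantee just proved.

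**Proposition 1.** *There is a damped Gaussian field in pure eastward translation for which, at $\tau=1$, the two-point DI from a node to a downstream node is negative in the printed version and equals $-1$ in the usual version. For this field, $\mathrm{DI}^*=1$ and $v$ is the exact speed.*

*Proof.* Take $0<\rho<1$ and

$$
u(n,t+1)=\rho\,u(n-1,t)+\sqrt{1-\rho^2}\,\eta(n,t+1).
$$

The forcing is independent over time. Its spatial covariance is $1$, $-\frac14$ and $-\frac18$ at separations $0$, $\pm2$ and $\pm3$, respectively, and zero otherwise. Its spectrum is at least $\frac14$, and the stationary field has the same spatial covariance.

For $X_t=u(0,t)$ and $Y_t=u(2,t)$, both lag-one autocorrelations vanish, and

$$
E[X_tY_t]=-\tfrac14,\qquad E[X_tY_{t+1}]=0,\qquad E[Y_tX_{t+1}]=-\rho/8 .
$$

In the usual version, $Y_{t+1}$ is independent of $(X_t,Y_t)$, so $I_{XY}=0$. The last covariance gives $I_{YX}>0$. Thus $\mathrm{DI}=-1$.

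In the printed version, the squared partial correlations defining $I_{XY}$ and $I_{YX}$ are $\frac1{16}$ and $\frac1{16}(1-\rho^2/64)^{-1}$. The second is larger, so $\mathrm{DI}<0$.

Finally, $g=\rho e^{-ik}$ and $D=1$, so Theorem 2 gives $J>0$ and $v=1$. The western field at time $t+1$ depends only on the western field at time $t$ and on fresh forcing. Hence $I_{EW}=0$ and $\mathrm{DI}^*=1$. ∎

### C. Analysis of non-Gaussian data

Let $(X,Y)$ now be any jointly stationary finite-alphabet sequences, such as the binned anomalies used in Ref. [1]. Assume that the information between their joint past and joint future is finite. Put $\mathcal I=h(X)+h(Y)-h(X,Y)$, and let $Y^s_n=Y_{n-s}$.

**Theorem 3.** *For every integer $s$,*

$$
N(X,Y^s)=N(X,Y)+s\mathcal I,\qquad P(X,Y^s)=P(X,Y)+s\mathcal I. \tag{18}
$$

*If $(X,Y)$ has the same law as $(Y,X)$ or as $(\check X,\check Y)$, then $P(X,Y^s)=s\mathcal I$.*

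*Proof.* For $b\in\mathbb Z$, put

$$
\phi_b=I(X_{<0};Y\mid Y_{<b}),\qquad \psi_b=I(Y_{<b};X\mid X_{<0}),
$$

so that $N(X,Y^s)=\phi_{-s}-\psi_{-s}$. By the chain rule,

$$
\begin{aligned}
\phi_{b-1}-\phi_b&=I(Y_{b-1};X_{<0}\mid Y_{<b-1}),\\
\psi_b-\psi_{b-1}&=I(Y_{b-1};X\mid X_{<0},Y_{<b-1}).
\end{aligned}
$$

These increments are bounded, and $\phi_0,\psi_0$ are at most the joint past–future information. All the quantities are therefore finite.

The two increments add up to $I(Y_{b-1};X\mid Y_{<b-1})$, which equals $\mathcal I$ by stationarity and (F4). This proves the first identity.

Reversal preserves entropy rates and turns a shift by $s$ into a shift by $-s$. This proves the second identity. Finally, $P$ changes sign under exchange and under reversal, so either symmetry forces $P(X,Y)=0$. ∎

To apply the theorem to a row of a field, take its states at times $t$ and $t+\tau$ as the two sequences. Expanding Eqs. (3)–(5) gives

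$$
P=\tfrac12\left[J(\tau)-J^{\rm rev}(\tau)\right],
$$

where $J^{\rm rev}$ is computed with the two times exchanged. For Gaussian fields this equals $J$, by Eq. (13).

Suppose the field is time-reversible or mirror-symmetric in a frame moving $s$ cells per lag, and that $\mathcal I>0$. Then $P/\mathcal I=s$ exactly, however nonlinear the dynamics. This is a dissipative, classical analogue of the shift count in Refs. [16,17].

## IV. Conclusions

Net information transfer has been expressed exactly in terms of propagation. For a pair of Gaussian nodes it splits into a group-delay term and an explicit autocorrelation bias, which time reversal removes. For a homogeneous Gaussian field, the transfer across a meridian is information density times group displacement. The regional index therefore provides the guarantee that the two-point index lacks, and it yields a velocity as well as a direction.

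The results have several limits.

- They concern population quantities. No data were analyzed, and no sampling distribution is derived.
- The closed formulas need Gaussian dependence, together with either scalar nodes or spatial homogeneity.
- The non-Gaussian result recovers the displacement only under a symmetry in the moving frame.
- The indices measure propagation. A hidden driver that reaches two nodes at different times also produces a delay, so a nonzero index does not establish a direct link.

Natural next steps are error bounds for slowly varying winds, and a comparison of $v(\tau)$ with the observed speeds of storm-track wave packets.
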